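\documentclass[oneside,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\ind}{indcocat}
\DeclareMathOperator{\wl}{wl}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\QQ}{\mathbb Q}
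\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}

\title{Cocategory and the shape of a thin product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whitehead's and Ganea's definitions of Lusternik--Schnirelmann category agree. We prove that their duals, Hovey's cocategory and Ganea's inductive cocategory, do not: for every $2\le n\le\infty$ there is a simply connected space of finite type on which they take the values $2$ and $n$. We also show that Hovey's cocategory of a simply connected rational space of finite type lies between its Whitehead length and six times that number. This is a special case of a theorem on thin products indexed by Stoll's shapes.
\end{abstract}

\tableofcontents

\section{Introduction}

The Lusternik--Schnirelmann category of a space can be defined by compressing the diagonal into a fat wedge, following Whitehead, or by attaching cones, following Ganea. The proof that these agree uses the cube theorem, whose Eckmann--Hilton dual is false (see \cite{DE}). As a result there are several competing notions of \emph{co}category.

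The oldest is Ganea's \emph{inductive cocategory} \cite{Gan}. One has $\ind X=0$ if $X$ is contractible, and $\ind X\le n$ if $X$ is a homotopy retract of the fiber of a fibration whose total space has inductive cocategory at most $n-1$. Hopkins \cite{Hop} introduced a \emph{symmetric cocategory} and showed that it is at least as large. The dual of Whitehead's definition is due to Hovey \cite{Hov}: one has $\cocat X\le n$ if the fold map $\bigvee_{n+1}X\to X$ extends over the \emph{thin product}, the homotopy limit of the punctured cube of smaller wedges. (A variant was given by Murillo and Viruel \cite{MV}.) For the relation of these invariants to Goodwillie calculus see \cite{Eld,CSV}.

Each of them is at most $1$ exactly on H-spaces, and each is bounded below by the Whitehead length $\wl X$. Theriault \cite{The} proved that a weak form of Hovey's cocategory of a simply connected space $X$ equals the homotopy nilpotency class of $\Omega X$. Hovey showed that an algebraic invariant of rational spaces defined by Sba\"i differs from inductive cocategory (see also \cite{Yau}). To our knowledge it has remained open since \cite{Hov} whether Hovey's own invariant agrees with Ganea's, or with Hopkins'. Our first result answers both questions.

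\begin{introthm}\label{thm:A}
For every $2\le n\le\infty$ there is a simply connected space $X_n$ of finite type with $\cocat X_n=2$ and $\ind X_n=n$.
\end{introthm}

\noindent(See Theorem~\ref{thm:separation}.) Thus neither inductive nor symmetric cocategory is bounded by any function of Hovey's cocategory. The value $2$ cannot be lowered, since the invariants agree on H-spaces.

Our indexing diagrams come from the work of Stoll \cite{Sto}. He replaces the cubes of Goodwillie calculus by more general \emph{shapes}, among them the downward closed subposets of a cube, and proves that the excision condition of such a subposet depends only on a covering number. The same replacement can be made in Hovey's definition.

\begin{introdef}
Let $K$ be a non-empty downward closed set of proper subsets of a finite set $S$. A space $X$ is \emph{$K$-folded} if the fold map $\bigvee_SX\to X$ extends up to homotopy over $\holim_{\sigma\in K^{\mathrm{op}}}\bigvee_\sigma X$. We write $\mc(K)$ for the least cardinality of a subset of $S$ that is not in $K$.
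\end{introdef}

The number $\mc(K)$ is a covering number in Stoll's sense (see Remark~\ref{rem:mc}). Rationally it controls the folding condition up to a constant factor.

\begin{introthm}\label{thm:B}
Let $X$ be a simply connected rational space of finite type. If $X$ is $K$-folded, then $\mc(K)>\wl X$. If $\mc(K)>6\wl X$, then $X$ is $K$-folded. In particular
\[ \wl X\le\cocat X\le 6\wl X. \]
\end{introthm}

\noindent(See Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper}.) So $\cocat X$ is finite if and only if the homotopy Lie algebra of $X$ is nilpotent, whatever the higher order Whitehead products may be.

We use none of Stoll's theorems, but one step of our proof resembles his main device, which he adapted from Rezk \cite{Rez}: translating a shape by a join, here $\sigma\mapsto\sigma\cup\{s\}$. The faces that stay in $K$ under this translation contribute projective modules to the Lie model of the thin product. The faces that leave $K$ have at least $\mc(K)-1$ elements. Together these facts give a vanishing line for the obstructions to folding.

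For the boundary of a triangle the same decomposition can be seen on the level of spaces. This gives the integral criterion from which we deduce Theorem~\ref{thm:A}.

\begin{introthm}\label{thm:C}
Let $X$ be simply connected. If every map from a wedge of three suspensions to $X$ extends over their product, then $\cocat X\le2$.
\end{introthm}

\noindent(See Theorem~\ref{thm:triangle}.) Finally, we show in Proposition~\ref{prop:two} that two shapes with the same covering number can impose different conditions. So, in contrast to \cite[Theorem~C]{Sto}, the covering number cannot give an exact criterion.

Theorem~\ref{thm:B} and Theriault's result suggest the following, which we do not settle.

\begin{question}
Is $\cocat X$ finite for every simply connected space $X$ whose loop space is homotopy nilpotent?
\end{question}

\paragraph{Structure of this paper.}
Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:thin} introduces thin products and their Lie models. Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:A} are proven in Sections~\ref{sec:rational}, \ref{sec:triangle} and \ref{sec:inductive}, in this order; the latter two sections do not depend on Section~\ref{sec:rational}. Section~\ref{sec:two} compares two shapes. Two algebraic lemmas are deferred to Appendix~\ref{sec:general}.

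\section{Notation and conventions}\label{sec:notation}

\begin{convention}
Spaces are pointed and are replaced by CW complexes when necessary. The space $\Map(Z,X)$ consists of unpointed maps. \emph{Rational spaces} are simply connected and of finite type over $\QQ$.
\end{convention}

\begin{notation}
For a space $Y$ and a point $y\in Y$ we let $\wl(Y,y)$ be the supremum of those $n$ for which some Whitehead product $[\alpha_1,[\alpha_2,\dots,\alpha_n]\dots]$ of classes $\alpha_i\in\pi_{\ge2}(Y,y)$ is non-zero. It is $0$ if these groups vanish. For a rational space $X$, the number $\wl X$ is the nilpotency class of the Lie algebra $\pi_*(\Omega X)$.
\end{notation}

\begin{convention}
Lie algebras are defined over $\QQ$ and graded in positive degrees; \emph{dgl} stands for differential graded Lie algebra and \emph{cdga} for commutative differential graded algebra. We write $\fa*\fb$ for the free product, $U\fa$ for the enveloping algebra, and $C_*(\fa)$ and $C^*(\fa)$ for the Chevalley--Eilenberg chains and cochains. If $\fa$ has no differential, then $H_i(\fa;M)$ is Lie algebra homology. A class in it of internal degree $e$ has total degree $e+i$.
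\end{convention}

We use the following standard facts from \cite{Qui} and \cite[Part~IV]{FHT}. The homotopy theory of rational spaces is equivalent to that of dgls of finite type, and $C^*$ identifies the homotopy category of the latter with the opposite of that of simply connected cdgas of finite type. If $(\Lambda V,d)$ is the minimal Sullivan model of $X$, then the quadratic part of $d$ is dual to the bracket of $\pi_*(\Omega X)$. Quillen's functor $\mathcal L$, applied to the dual coalgebra of $\Lambda V$, gives a dgl model $L$ of $X$ together with a natural quasi-isomorphism $C^*(L)\to\Lambda V$.

\section{Thin products}\label{sec:thin}

\begin{definition}
A \emph{shape} on a finite set $S$ is a non-empty downward closed set $K$ of proper subsets of $S$. The \emph{thin product} of a family of spaces $(X_s)_{s\in S}$ is
\[ P_K(X_s)=\holim_{\sigma\in K^{\mathrm{op}}}\ \bigvee_{s\in\sigma}X_s, \]
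where the maps collapse wedge summands. It receives a map from $\bigvee_SX_s$. If all $X_s$ equal $X$ we write $P_K(X)$.
\end{definition}

Thus $\cocat X$ is the least $n$ such that $X$ is $K$-folded for the shape $K$ of all proper subsets of $\{0,\dots,n\}$. This shape has $\mc(K)=n+1$.

\begin{remark}\label{rem:mc}
Apart from the whole cube, these are the full shapes with codomain a finite cube studied in \cite[Section~6]{Sto}. Let $\mathcal M$ be the set of maximal elements of $K$, and $\mathcal M_s$ the set of those that omit $s$. Then $\mc(K)$ is the least number of the sets $\mathcal M_s$ needed to cover $\mathcal M$. The spaces $P_K(X_s)$ are instances of the polyhedral coproducts of \cite{AHS}; for a related construction see \cite{The}. The word ``folded'' is taken from \cite{BB}.
\end{remark}

\begin{construction}\label{con:P}
Let $(\fa_s)_{s\in S}$ be dgls and $F$ their free product. The endomorphisms of $F$ that kill one factor are commuting idempotents. They split $F$, as a chain complex, into a sum
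\[ F=\bigoplus_{\emptyset\neq\sigma\subseteq S}F_\sigma,\qquad [F_\sigma,F_\tau]\subseteq F_{\sigma\cup\tau}. \]
Here $F_\sigma$ is spanned by the brackets that involve exactly the factors indexed by $\sigma$. The sum $I_K$ of the $F_\sigma$ with $\sigma\notin K$ is an ideal, and we set
\[ P_K(\fa_s)=F/I_K=\bigoplus_{\emptyset\ne\sigma\in K}F_\sigma. \]
By Lemma~\ref{lem:free}~a), forming $F_\sigma$ and $P_K$ commutes with taking homology.
\end{construction}

\begin{lemma}\label{lem:model}
If $\fa_s$ is a model of the rational space $X_s$, then $F\to P_K(\fa_s)$ is a model of $\bigvee_SX_s\to P_K(X_s)$.
\end{lemma}

\begin{proof}
Free products preserve quasi-isomorphisms, so the diagram of wedges is modeled by $\sigma\mapsto\bigoplus_{\tau\subseteq\sigma}F_\tau$. The strict limit of this diagram over $K^{\mathrm{op}}$ is $P_K(\fa_s)$. We compare it to the homotopy limit by induction on the size of $K$, the case $K=\{\emptyset\}$ being trivial.

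Let $\sigma\in K$ be maximal and $\partial\sigma$ the set of its proper subsets. Then $P_K(X_s)$ is the homotopy pullback of
\[ P_{K\setminus\{\sigma\}}(X_s)\longrightarrow P_{\partial\sigma}(X_s)\longleftarrow\bigvee_{s\in\sigma}X_s, \]
and $P_K(\fa_s)$ is the strict pullback of the corresponding dgls. The right hand map of dgls is surjective, so their pullback is a homotopy pullback. That map is also surjective on homology. Hence the homotopy pullback of spaces is simply connected and rational, and so it agrees with the one formed among rational spaces.
\end{proof}

\begin{corollary}\label{cor:lower}
If a rational space $X$ is $K$-folded, then $\wl X<\mc(K)$.
\end{corollary}

\begin{proof}
Apply Construction~\ref{con:P} to copies of $\pi_*(\Omega X)$. By the lemma, the fold map $F\to\pi_*(\Omega X)$ kills $F_\sigma$ for $\sigma\notin K$. The image of $F_\sigma$ contains all brackets of length $|\sigma|$.
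\end{proof}

\section{Folding rational spaces}\label{sec:rational}

In this section we prove the remaining half of Theorem~\ref{thm:B}. We fix a shape $K$ on $S$ and assume that $k=\mc(K)-1$ is positive.

\subsection{Translating a shape}

We first enlarge the wedge by a part of the thin product over which the fold map extends for trivial reasons.

\begin{construction}\label{con:B}
Let $\fa$ be a dgl, let $\fa_s$ be a copy of it for each $s\in S$, and write $P=P_K(\fa)$. We set
\[ Q_s=\bigoplus_{\sigma\in K,\ \sigma\cup\{s\}\notin K}F_\sigma\ \subseteq P. \]
This is a subalgebra that commutes with $\fa_s$ and meets it trivially. So $E_s=\fa_s\times Q_s$ is a subalgebra of $P$. We let $B=B(\fa)$ be the free product of the $E_s$. The projection $F\to P$ factors as
\[ F\longrightarrow B\longrightarrow P. \]
The projections $E_s\to\fa_s=\fa$ define a map $\nabla_B\colon B\to\fa$ that extends the fold map $\nabla\colon F\to\fa$. The functor $B$ preserves quasi-isomorphisms by Lemma~\ref{lem:free}~a).
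\end{construction}

To estimate the relative homology of $B\to P$ we use a standard resolution.

\begin{lemma}\label{lem:cone}
Let $R$ be an ideal in a Lie algebra $\fb$. The relative homology $H_i(\fb/R,\fb;\QQ)$ has a finite natural filtration whose layers are subquotients of the groups $H_a(\fb;\Sym^jR)$ with $j\ge1$ and $a+2j=i$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be an exterior variable of homological degree $1$ with $\partial\epsilon=1$. The sub-dgl $D=\fb\oplus\epsilon R$ of $\Lambda(\epsilon)\otimes\fb$ maps quasi-isomorphically onto $\fb/R$. So the relative homology is that of $C_*(D)/C_*(\fb)$. Filter this complex by the number $j$ of factors from $\epsilon R$. The $j$-th layer is $C_*(\fb;\Sym^jR)$, shifted by $2j$.
\end{proof}

\begin{proposition}\label{prop:line}
Let $\fg$ be a Lie algebra with an additional grading by positive integers, called the weight. Then $H_i(P_K(\fg),B(\fg);\QQ)$ vanishes for $i\le1$ and is concentrated in weights at least $k\lfloor i/2\rfloor$ for all $i$.
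\end{proposition}

\begin{proof}
Let $R$ be the kernel of the surjection $B\to P$. The summand $F_\sigma$ lies in weights at least $|\sigma|$, and $\sigma\cup\{s\}\notin K$ forces $|\sigma|\ge k$. Hence $Q_s$ lies in weights at least $k$. It follows that $F\to B$ and $F\to P$ are both bijective in weights below $k$, so $R$ lies in weights at least $k$ as well.

\begin{claim}
For each $s\in S$ the $U\fg_s$-module $R$ is projective.
\end{claim}

Pairing each face $\sigma\not\ni s$ with its translate gives a decomposition of $\fg_s$-modules
\[ F/\fg_s=\bigoplus_{\emptyset\neq\sigma\subseteq S\setminus\{s\}}\bigl(F_\sigma\oplus F_{\sigma\cup\{s\}}\bigr). \]
The module $P/E_s$ is the sum of those terms for which $\sigma\cup\{s\}\in K$. It is therefore projective by Lemma~\ref{lem:free}~b). By the same lemma $B/E_s$ is projective over $UE_s$, which is free over $U\fg_s$. Since $E_s$ maps injectively to $P$, there is an exact sequence
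\[ 0\longrightarrow R\longrightarrow B/E_s\longrightarrow P/E_s\longrightarrow0. \]
It splits over $U\fg_s$, which proves the claim.

Let $M=\Sym^jR$ with $j\ge1$. By Lemma~\ref{lem:cone} it suffices to show that $H_a(B;M)$ lies in weights at least $k(j+\lfloor a/2\rfloor)$. For $a\le1$ this holds because $M$ lies in weights at least $kj$. Now let $a\ge2$. The module $M$ is a summand of $R^{\otimes j}$, so it is projective over the Hopf algebra $U\fg_s$. Lemma~\ref{lem:free}~c) and the Hochschild--Serre spectral sequence give
\[ H_a(B;M)\cong\bigoplus_sH_a(\fg_s\times Q_s;M)\cong\bigoplus_sH_a\bigl(Q_s;H_0(\fg_s;M)\bigr). \]
The right hand side lies in weights at least $k(a+j)$.
\end{proof}

\subsection{Heights}

Proposition~\ref{prop:line} concerns Lie algebras without differential. To apply it to a space we filter the minimal model so that the higher order products disappear from the associated graded.

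\begin{construction}\label{con:height}
Let $X$ be a rational space with $\wl X=c$, where $1\le c<\infty$, and let $(\Lambda V,d)$ be its minimal model. Let $\fg$ be the associated graded of $\pi_*(\Omega X)$ for the lower central series. It has weights $1,\dots,c$. Choose a homogeneous basis of $\pi_*(\Omega X)$ adapted to that series. If a basis element has degree $p$ and weight $r$, then the dual generator $v\in V^{p+1}$ is given the \emph{height}
\[ h(v)=3cp+r. \]
We extend $h$ additively to monomials.
\end{construction}

\begin{lemma}\label{lem:height}
The differential $d$ does not raise height. Its height preserving part $d_0$ satisfies $(\Lambda V,d_0)\cong C^*(\fg)$.
\end{lemma}

\begin{proof}
Let $v_1\cdots v_l$ be a monomial of $dv$, and let $(p_i,r_i)$ and $(p,r)$ be the pairs belonging to $v_i$ and $v$. Then $\sum p_i=p+2-l$. If $l\ge3$, the height of the monomial is at most
\[ 3cp-3c(l-2)+lc\le3cp<h(v). \]
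If $l=2$, then $r_1+r_2\le r$ because the bracket respects the lower central series. The terms with $r_1+r_2=r$ are dual to the bracket of $\fg$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{theorem}\label{thm:upper}
Let $X$ be a rational space and $K$ a shape with $\mc(K)>6\wl X$. Then $X$ is $K$-folded.
\end{theorem}

\begin{proof}
If $\wl X=0$, then $X$ is contractible. Otherwise we are in the situation of Construction~\ref{con:height}, with $k\ge6c$.

Let $L$ be the dgl obtained by applying $\mathcal L$ to the dual of $\Lambda V$. Its underlying Lie algebra is graded by height, and its differential does not lower height. Keeping only the height preserving part of the differential gives $L_0=\mathcal LC_*(\fg)$, by Lemma~\ref{lem:height}. The counit $L_0\to\fg$ is a quasi-isomorphism. It preserves height if an element of degree $e$ and weight $w$ is given the height $3ce+w$.

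The dgls $P_K(L)$ and $B(L)$ inherit height gradings. The cochains of $L$, $P_K(L)$ and $B(L)$ are thus filtered by the subcomplexes $C^*(-)_{\le h}$ of height at most $h$. The map $C^*(L)\to\Lambda V$ preserves height and is a quasi-isomorphism on the associated graded, hence on each stage of the filtration. By Lemma~\ref{lem:lift} there is a filtered quasi-isomorphism $\iota\colon\Lambda V\to C^*(L)$.

\begin{claim}
If $h\le3cp+c$, then the relative cohomology of $C^*(P_K(L))_{\le h}\to C^*(B(L))_{\le h}$ vanishes in degree $p+2$.
\end{claim}

We pass to the associated graded and dualize, which replaces $L$ by $L_0$. Since $P_K$ and $B$ preserve quasi-isomorphisms, we may then replace $L_0$ by $\fg$. So consider a non-zero class in $H_i(P_K(\fg),B(\fg);\QQ)$ of total degree $p+2$ and weight $w$. Its internal degree is $p+2-i$, and Proposition~\ref{prop:line} gives $w\ge6c\lfloor i/2\rfloor\ge3c(i-1)$. Its height is therefore at least
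\[ 3c(p+2-i)+3c(i-1)=3cp+3c>h. \]
This proves the claim.

A generator $v\in V^{p+1}$ has $h(v)\le3cp+c$. So Lemma~\ref{lem:lift} provides a map $\varphi\colon\Lambda V\to C^*(P_K(L))$ whose restriction to $C^*(B(L))$ is homotopic to $\nabla_B^*\iota$. Its further restriction to $C^*(F)$ is homotopic to $\nabla^*\iota$. Thus $\nabla$ factors through $F\to P_K(L)$ in the homotopy category of dgls, and we conclude by Lemma~\ref{lem:model}.
\end{proof}

\section{The boundary of a triangle}\label{sec:triangle}

In this section $K$ consists of the proper subsets of $S=\ZZ/3$, and spaces need not be rational.

\begin{definition}
A space $X$ is \emph{triply commutative} if every map from a wedge of three suspensions to $X$ extends over their product.
\end{definition}

This is a form of higher homotopy commutativity of $\Omega X$; compare Williams \cite{Wil} and Saumell \cite{Sau}.

\begin{construction}\label{con:join}
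Let $J$ be the set of tuples $(x,x',t,\alpha,\beta)$ with $x,x'\in X$ and $t\in[0,1]$, where $\alpha$ is a path from $x$ to the base point, specified only if $t>0$, and $\beta$ is a path from $x'$ to the base point, specified only if $t<1$. We give it Milnor's topology: a map into $J$ is continuous if each coordinate is continuous where it is defined.

This is the fiberwise join of two path fibrations over $X\times X$ (see \cite{Sch}). So $J\to X\times X$ is a fibration, and it is equivalent over $X\times X$ to the inclusion of $X\vee X$. The first wedge summand corresponds to $t=0$ and the second to $t=1$. The part $G\subseteq J$ where $x=x'$ is equivalent to $\Sigma\Omega X$. We write $\varepsilon\colon G\to X$ for its projection.

It follows that $P_K(X)$ is equivalent to the space $P$ of families
\[ (x_i,x_{i+1},t_i,\alpha_i,\beta_{i+1})\in J,\qquad i\in\ZZ/3. \]
The inclusion of the $i$-th wedge summand is freely homotopic to the map $j_i\colon X\to P$ given by $x_i=x$, $x_{i\pm1}=*$, $t_i=t_{i+1}=0$ and $t_{i-1}=1$, with all paths constant. (For the pair that omits $i$, this uses that the fiber of $J\to X\times X$ is path-connected.)
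\end{construction}

\begin{theorem}\label{thm:triangle}
If $X$ is simply connected and triply commutative, then $\cocat X\le2$.
\end{theorem}

\begin{proof}
Since $X$ is simply connected, it suffices to find a map $\Phi\colon P\to X$ with $\Phi j_i=\mathrm{id}$ for all $i$.

On the cube $[0,1]^3$ of parameters $t=(t_i)$ we set
\[ \delta_i=\max(t_i,1-t_{i-1}),\qquad e_i=\{\delta_i=0\},\qquad N_i=\{\delta_i\le1/3\}. \]
The edge $e_i$ is the locus where neither $\alpha_i$ nor $\beta_i$ is specified. The three sets $N_i$ are pairwise disjoint, because $t_i\le1/3$ on $N_i$ and $t_i\ge2/3$ on $N_{i+1}$. By the same inequalities the closed sets
\[ \{t_i=0\}\cup N_{i-1}\qquad\text{and}\qquad\{t_{i-1}=1\}\cup N_{i+1} \]
meet only in $e_i$. Choose a continuous function $u_i\colon[0,1]^3\setminus e_i\to[0,1]$ that is $0$ on the first of them and $1$ on the second. Then $\alpha_i$ is specified when $u_i>0$, and $\beta_i$ is specified when $u_i<1$. So
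\[ y_i=(x_i,x_i,u_i(t),\alpha_i,\beta_i)\in G \]
depends continuously on a point of $P$ with $t\notin e_i$.

Let $A_i\subseteq G^3$ be the subspace where the parameter of the factor $i+1$ is $0$ and that of the factor $i-1$ is $1$. If $t\in N_i\setminus e_i$, then $y=(y_0,y_1,y_2)$ lies in $A_i$. By hypothesis there is a map $\varphi\colon G^3\to X$ whose restriction to each axis is homotopic to $\varepsilon$. The space $A_i$ is the product of $G$ with two contractible path spaces, and $G$ is path-connected. Hence there is a homotopy $H_i\colon A_i\times[0,1]\to X$ from $\varepsilon\circ\mathrm{pr}_i$ to $\varphi|_{A_i}$. Now set
\[
\Phi=\begin{cases}
x_i&\text{if }\delta_i\le1/6,\\
H_i(y,6\delta_i-1)&\text{if }1/6\le\delta_i\le1/3,\\
\varphi(y)&\text{if }\delta_0,\delta_1,\delta_2\ge1/3.
\end{cases}
\]
These formulas are continuous on finitely many closed sets that cover $P$, and they agree on overlaps. As $\delta_i=0$ on the image of $j_i$, we have $\Phi j_i=\mathrm{id}$.
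\end{proof}

\begin{remark}
The part of $P$ over $e_i$ is equivalent to $X\times(\Omega X*\Omega X)$, and $\Phi$ restricts to the projection onto $X$. This is the geometric form of the subalgebra $E_i$ and the map $\nabla_B$ of Construction~\ref{con:B}.
\end{remark}

\section{Comparison with inductive cocategory}\label{sec:inductive}

We detect inductive cocategory by applying Ganea's bound on Whitehead products \cite{Gan} to mapping spaces.

\begin{lemma}\label{lem:map}
For every finite complex $Z$ and every map $f\colon Z\to X$ we have
\[ \wl(\Map(Z,X),f)\le\ind X. \]
\end{lemma}

\begin{proof}
We use induction on $n=\ind X$, the case $n=0$ being clear. The bound by $n$ passes to homotopy retracts. So we may assume that $X$ is the fiber of a fibration $E\to E'$ with $\ind E\le n-1$. Then $\Map(Z,X)$ is a fiber of the fibration $\Map(Z,E)\to\Map(Z,E')$. By induction, a Whitehead product $\gamma$ of length $n$ in $\pi_*(\Map(Z,X),f)$ vanishes in $\Map(Z,E)$. So $\gamma$ is in the image of the connecting homomorphism. Such a class has trivial Whitehead product with every class (see \cite{Got}).
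\end{proof}

It is known that a component of a mapping space can have longer Whitehead products than the target (see \cite{LS10}). The following spaces are built to exploit this.

\begin{construction}
For $1\le n\le\infty$ let $M_n$ be the minimal Sullivan algebra on generators $t$, $a$ and $x_j$ for $1\le j\le n$, where
\[ |t|=2,\quad|a|=3,\quad|x_j|=8j-5,\qquad dt=da=dx_1=0,\quad dx_{j+1}=t^3ax_j. \]
Since $a^2=0$, each $ax_j$ is a cocycle.

The space $X_1=K(\ZZ,2)\times K(\ZZ,3)\times K(\ZZ,3)$ has minimal model $M_1$, and we also write $t$ for the integral generator in degree $2$. Suppose that $X_n$ is simply connected, of finite type, and has minimal model $M_n$. Choose $y_n\in H^{8n-2}(X_n;\ZZ)$ whose rationalization is a non-zero multiple of $[ax_n]$. Let $X_{n+1}\to X_n$ be the principal fibration classified by
\[ t^3y_n\in H^{8n+4}(X_n;\ZZ). \]
Then $X_{n+1}$ is simply connected, of finite type, and has minimal model $M_{n+1}$. The limit $X_\infty$ of this tower is again simply connected and of finite type, with minimal model $M_\infty$.
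\end{construction}

\begin{lemma}\label{lem:comm}
Each $X_n$ is triply commutative.
\end{lemma}

\begin{proof}
Let $T$ be a product of three suspensions and $W\subseteq T$ their wedge. Every map $W\to X_1$ extends over $T$ because $X_1$ is an H-space. Suppose we are given a map $W\to X_{j+1}$ and an extension $g\colon T\to X_j$ of its projection. The obstruction to lifting $g$ relative to $W$ lies in $H^{8j+4}(T,W;\ZZ)$. This group injects into $H^{8j+4}(T;\ZZ)$, since restriction from $T$ to $W$ is surjective in cohomology. There the obstruction becomes $(g^*t)^3g^*y_j$. This product of four classes of positive degree vanishes, as $T$ has category at most $3$. So we can lift through the whole tower, which also covers $n=\infty$.
\end{proof}

\begin{theorem}\label{thm:separation}
For $2\le n\le\infty$ we have $\cocat X_n=2$ and $\ind X_n=n$.
\end{theorem}

\begin{proof}
The space $X_n$ is not an H-space, because $M_n$ has a non-zero differential. So $\cocat X_n=2$ by Lemma~\ref{lem:comm} and Theorem~\ref{thm:triangle}. As $X_1$ is a loop space and $X_{j+1}$ is the homotopy fiber of a map out of $X_j$, we have $\ind X_n\le n$. It remains to show that $\ind X_n\ge m$ for every finite $m$ with $2\le m\le n$.

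Let $Z=\mathbb{CP}^{3m-3}$, with model $A=\QQ[u]/(u^{3m-2})$. There is a map $f\colon Z\to X_n$ with $f^*t=u$. Indeed, every map $M_j\to A$ kills the generators of odd degree, and $H^*(Z;\ZZ)$ is torsion free, so all obstructions to lifting through the tower vanish. The map $f$ is modeled by the morphism $\psi\colon M_n\to A$ that sends $t$ to $u$ and all other generators to zero.

For $q\ge2$ there are isomorphisms
\[ \pi_q(\Map(Z,X_n),f)\otimes\QQ\cong\pi_q(\Map(Z,(X_n)_\QQ),f)\cong H_q(\operatorname{Der}_\psi(M_n,A)), \]
by \cite[Chapter~II]{HMR} and \cite[Theorem~2.1]{LS07}. Here $\operatorname{Der}_\psi$ is the complex of $\psi$-derivations, graded by the amount by which they lower degree. A map out of $Z\times S^q$ with model $\psi+\theta\cdot s$, where $s$ generates $H^q(S^q)$, corresponds to $\pm\theta$. In our case the differential of this complex is zero: the algebra $A$ has no differential, and every $\psi$-derivation kills $t^3ax_j$ because $\psi(a)=\psi(x_j)=0$.

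Let $Y$ be the rational space with minimal model
\[ \Lambda(b,z_1,\dots,z_m),\qquad|b|=3,\quad|z_j|=2j+1,\qquad db=dz_1=0,\quad dz_{j+1}=bz_j. \]
The class $\zeta\in\pi_{2m+1}(Y)$ dual to $z_m$ is a Whitehead product of length $m$. The assignments
\[ t\mapsto u,\qquad a\mapsto b,\qquad x_j\mapsto u^{3j-3}z_j\ \ (j\le m),\qquad x_j\mapsto0\ \ (j>m) \]
define a map of cdgas $M_n\to A\otimes\Lambda(b,z_1,\dots,z_m)$ that lifts $\psi$. It gives a map from $Y$ to the component of $f$ in $\Map(Z,(X_n)_\QQ)$. The image of $\zeta$ corresponds to a derivation with $\theta(x_m)=\pm u^{3m-3}$, so it is non-zero. By multilinearity of Whitehead products we get $\wl(\Map(Z,X_n),f)\ge m$, and Lemma~\ref{lem:map} applies.
\end{proof}

\section{Two shapes with the same covering number}\label{sec:two}

For $m\ge3$ let $K_m$ consist of the subsets of $\{1,\dots,m\}$ with at most two elements. Then $\mc(K_m)=3$.

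\begin{proposition}\label{prop:two}
Let $X$ be the rational space with minimal model $\Lambda(x,y,z,w)$, where $|x|=|y|=3$, $dz=xy$ and $dw=xyz$. Then $X$ is $K_3$-folded but not $K_4$-folded.
\end{proposition}

\begin{proof}
The space $X$ is a principal $K(\QQ,10)$-fibration over the space $N$ with model $\Lambda(x,y,z)$. The latter is modeled by a Lie algebra of nilpotency class $2$, so it is $K_3$-folded by Lemma~\ref{lem:model}. The obstruction to lifting $P_{K_3}(X)\to P_{K_3}(N)\to N$ to an extension of the fold map lies in $H^{11}(P_{K_3}(X),\bigvee_3X;\QQ)$. We show that this group vanishes.

The minimal dgl model of $X$ has two generators of degree $2$, and all others have degree at least $7$. A chain in the kernel of the surjection $C_*(F)\to C_*(P_{K_3})$ involves all three factors. If it involves one of the other generators, its degree is at least $12$. So we may replace the model by the free Lie algebra on the two generators of degree $2$. Then $F$ is free on a sum $T=T_1\oplus T_2\oplus T_3$, and $I=I_{K_3}$ lies in bracket length at least $3$. By Lemma~\ref{lem:cone}, the only contribution to total degree $11$ is the part of
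\[ H_1(F;I)=\ker(T\otimes I\to I) \]
of length $4$. Up to symmetry this is the kernel of the bracket on $T_1\otimes I'$, where $I'$ is the part of $F$ that is linear in each $T_i$. But the part of $F$ that is linear in $T_3$ is a free module over the tensor algebra on $T_1\oplus T_2$. So the kernel is zero.

Now suppose that $X$ is $K_4$-folded. Map four copies of $S^3_\QQ$ to $X$ by the classes dual to $x,y,x,y$. We obtain a map $\Lambda(x,y,z,w)\to C^*(P)$, where $P=P_{K_4}(\fa)$ and $\fa$ is one-dimensional in degree $2$. In degrees $3$ and $5$ the algebra $C^*(P)$ is spanned by generators $e_i$ and $z_{ij}=-z_{ji}$, with $dz_{ij}=e_ie_j$. The map therefore satisfies
\[ x\mapsto e_1+e_3,\qquad y\mapsto e_2+e_4,\qquad z\mapsto z_{12}+z_{14}+z_{32}+z_{34}. \]
In the image of $xyz$, both $e_1e_2z_{34}$ and $e_3e_4z_{12}$ have coefficient $1$. On the other hand, brackets involving three different factors vanish in $P$. So the cochains of degree $10$ that are linear in each factor are spanned by $z_{12}z_{34}$, $z_{13}z_{24}$ and $z_{14}z_{23}$. Since
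\[ d(z_{12}z_{34})=e_1e_2z_{34}-e_3e_4z_{12}, \]
the two coefficients add up to zero in every coboundary. This contradicts $dw=xyz$.
\end{proof}

\appendix

\section{Generalities}\label{sec:general}

The two lemmas below are standard in substance. We prove them in the form used above.

\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}
\item[a)] For dgls $\fa$ and $\fb$ the map $H(\fa)*H(\fb)\to H(\fa*\fb)$ is an isomorphism.
\item[b)] For Lie algebras $\fa$ and $\fb$ the adjoint action makes $(\fa*\fb)/\fa$ a projective $U\fa$-module.
\item[c)] If $\fb$ is the free product of Lie algebras $\fa_s$ and $M$ is a $\fb$-module, then $H_i(\fb;M)\cong\bigoplus_sH_i(\fa_s;M)$ for $i\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $U(\fa*\fb)$ is the coproduct of $U\fa$ and $U\fb$. So it is the direct sum of the alternating tensor products of the augmentation ideals $\bar U\fa$ and $\bar U\fb$. Part a) follows from the K\"unneth theorem, the fact that $U$ commutes with homology \cite[Appendix~B]{Qui}, and the Poincar\'e--Birkhoff--Witt theorem.

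The same description shows that $U(\fa*\fb)/U\fa$ is a free $U\fa$-bimodule. Under the adjoint action it is thus the tensor product of $U\fa$ with another module, and so it is free. The symmetrization map makes every Lie algebra a natural direct summand of its enveloping algebra, compatibly with the adjoint action. Hence $(\fa*\fb)/\fa$ is a summand of this free module, which gives b).

For c), note that $\bar U\fb=\bigoplus_sU\fb\otimes_{U\fa_s}\bar U\fa_s$ and that $U\fb$ is free over each $U\fa_s$. Now use that $H_i(\fb;M)\cong\operatorname{Tor}^{U\fb}_{i-1}(M,\bar U\fb)$ for $i\ge2$.
\end{proof}

A \emph{filtered cdga} is a cdga $A$ with an increasing multiplicative filtration by subcomplexes $A_{\le h}$ such that $1\in A_{\le0}$.

\begin{lemma}\label{lem:lift}
Let $\Lambda V$ be filtered as in Construction~\ref{con:height}, and let $\rho\colon A\to A'$ be a map of filtered cdgas. Assume that, for every chosen generator $v$, the relative cohomology of $A_{\le h(v)}\to A'_{\le h(v)}$ vanishes in degree $|v|+1$. Then for every filtered map $\psi\colon\Lambda V\to A'$ there is a filtered map $\varphi\colon\Lambda V\to A$ with $\rho\varphi\simeq\psi$.
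\end{lemma}

\begin{proof}
Replace $A$ by the mapping path algebra $A\times_{A'}(A'\otimes\Lambda(t,dt))$, with $t$ in filtration $0$. It then suffices to find a strict lift when $\rho$ is surjective on each stage of the filtration. In that case the relative cohomology is the cohomology of the kernel $N_{\le h}$.

We define $\varphi$ on generators by induction on the degree. Choose $a\in A_{\le h(v)}$ with $\rho(a)=\psi(v)$. By Lemma~\ref{lem:height}, the element $da-\varphi(dv)$ is a cocycle of degree $|v|+1$ in $N_{\le h(v)}$. So it equals $dn$ for some $n\in N_{\le h(v)}$, and we set $\varphi(v)=a-n$.
\end{proof}

\end{document}
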